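# Emergence of cosmic space and horizon entropy maximization in a universe without symmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

The law of emergence attributes cosmic expansion to a mismatch between surface and bulk degrees of freedom. Krishna and Mathew argued that it drives the horizon entropy of an FLRW universe to a maximum in Einstein, Gauss–Bonnet and Lovelock gravity. We remove homogeneity and isotropy, and find the exact condition on the theory under which this conclusion survives. Let $F$ be the polynomial in the Friedmann equation and $H_*$ the final Hubble rate, with $F'(H_*^2)>0$. We consider universes that obey the null energy condition and approach de Sitter space through real powers and logarithms of the scale factor. If $F''(H_*^2)\ge0$, the entropies of an observer's apparent and event horizons rise to the de Sitter value, and their time derivatives of all orders eventually alternate in sign, unless the horizon is already stationary to all orders. If $F''(H_*^2)<0$, we construct exact vacuum universes in which both entropies decrease to the de Sitter value from above. In Gauss–Bonnet gravity, maximization therefore holds without symmetry if and only if the coupling is non-negative. We also obtain the leading entropy deficit and the gravitational wave term in the law of emergence.

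## 1 Introduction

Horizons carry entropy and temperature [1], and the gravitational field equations can be read as thermodynamic relations [2]. Padmanabhan proposed that cosmic space itself emerges, at a rate set by the excess of the degrees of freedom on the horizon over those inside it [3]. Cai extended this law to Gauss–Bonnet and Lovelock gravity [4], and Sheykhi to non-flat universes [5].

The entropy of a system approaching equilibrium increases and is eventually concave. Pavón and Radicella applied this test to the universe [6]. Krishna and Mathew related it to the law of emergence, first for a flat universe [7] and then for any constant spatial curvature [8]. They concluded that an asymptotically de Sitter universe with equation of state $w\ge-1$ maximizes its apparent horizon entropy in all three theories. Later work treats other entropy functions and horizon fluctuations [9], again in FLRW universes.

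Less is known without this symmetry. In Einstein gravity the area of the cosmological event horizon does not decrease [10], and Carroll and Chatwin-Davies derived de Sitter asymptotics from a bounded increasing entropy in FLRW and Bianchi I spacetimes [11]. In Lovelock gravity the Jacobson–Myers entropy [12] obeys the second law at linear order [13]. The calculations closest to ours are the second-order studies of perturbed black holes in [14,15], and [14] already derives bounds on the Gauss–Bonnet coupling from the second law. Hollands, Kovács and Reall proved a quadratic-order law in the sense of effective field theory [16]. At finite coupling there is an obstruction to local entropy laws on arbitrary black hole cuts [17]. These results do not decide whether an inhomogeneous Lovelock universe passes the equilibrium test.

Here we decide this for exact solutions at finite coupling. The answer depends on a sign that is invisible in an FLRW universe, because it multiplies the shear of the horizon.

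Section 2 obtains the late-time entropy and proves that the sign condition is both sufficient and necessary. Section 3 relates the result to the law of emergence. Section 4 concludes.

## 2 Horizon entropy maximization in a universe without symmetry

We say that an entropy $S(t)$ is *maximized* if it tends to the de Sitter value $S_*$ and, for each $j\ge1$,

$$(-1)^{j+1}\frac{d^jS}{dt^j}>0\quad\text{for all sufficiently large }t. \tag{1}$$

The cases $j=1,2$ are the late-time constraints of [6,8].

### 2.1 The universe and its entropy

Let spacetime have dimension $n+1\ge4$. The Lovelock equation of order $m\le n/2$ is

$$\mathcal E^a{}_b\equiv-\sum_{i=1}^m\frac{c_i}{2^{i+1}}\,\delta^{a\,a_1\cdots a_{2i}}_{b\,b_1\cdots b_{2i}}R^{b_1b_2}{}_{a_1a_2}\cdots R^{b_{2i-1}b_{2i}}{}_{a_{2i-1}a_{2i}}=8\pi G\,T^a{}_b, \tag{2}$$

where $c_i=\hat c_i\,(n-2i)!/(n-2)!$, $\hat c_1=1$, and $T_{ab}$ includes the vacuum energy. In an FLRW universe with apparent horizon radius $\tilde r_A$ it gives

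$$F(\tilde r_A^{-2})=\frac{16\pi G\rho}{n(n-1)},\qquad F(X)=\sum_{i=1}^m\hat c_iX^i .$$

Define $F_1=F'(H_*^2)$ and $F_2=H_*^2F''(H_*^2)$. We assume $F_1>0$, so that the effective Newton constant is positive, and use units with $H_*=1$ unless it is displayed. Put $\beta=F_2/[(n-2)(n-3)]$ for $n\ge4$. For $n=3$ we have $F_2=0$ and put $\beta=0$.

A closed surface with metric $\gamma$ and intrinsic curvature $\mathcal R$ has entropy [12]

$$S=\frac1{4G}\oint\sum_{i=1}^m i\,c_i\,\mathcal L_{i-1}\,dA,\qquad \mathcal L_j=2^{-j}\delta^{A_1\cdots A_{2j}}_{B_1\cdots B_{2j}}\mathcal R^{B_1B_2}{}_{A_1A_2}\cdots , \tag{3}$$

with $j$ curvature factors. On a round sphere of radius $r$ this is the entropy $S_\circ(r)$ used in [8], and $S_*=S_\circ(1)$. The standard variation of the Lovelock densities gives

$$\delta S=\frac1{8G}\oint\mathcal P[\mathcal R]\cdot\delta\gamma\,dA,\qquad \mathcal P^A_B[\mathcal R]=\sum_{i=1}^m\frac{i\,c_i}{2^{i-1}}\delta^{AA_1\cdots A_{2i-2}}_{BB_1\cdots B_{2i-2}}\mathcal R^{B_1B_2}{}_{A_1A_2}\cdots . \tag{4}$$

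Let $I$ denote the curvature tensor of constant curvature one. Contracting the Kronecker symbols gives

$$\mathcal P[I+U]=F_1\mathbb 1-2\beta\left(\mathrm{Ric}\,U-\tfrac12(\mathrm{scal}\,U)\mathbb 1\right)+O(U^2). \tag{5}$$

In particular $S_\circ'(1)=(n-1)A_*F_1/4G>0$, where $A_*$ is the area of the unit sphere.

A quantity is *polyhomogeneous* if it has an asymptotic expansion

$$f\sim f_0+\sum_{q>0,\;a=0,1,\dots}f_{q,a}\,t^ae^{-qt}$$

that can be differentiated term by term in all variables. The coefficients are smooth and independent of $t$, and only finitely many terms have $q$ below any given bound.

If $f_0=0$, then either $f$ decays faster than every exponential or it has a leading term. In the second case we call the leading monomial $t^ae^{-qt}$ its *scale* and $q$ its *rate*. All derivatives of $f$ are then $O(\text{scale})$, and $\dot f=-qf+o(\text{scale})$.

We make two assumptions.

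**(A1)** For large $t$, in a fixed coordinate neighbourhood of the observer's worldline $x=0$,

$$ds^2=-dt^2+e^{2t}h_{ij}(t,x)\,dx^idx^j, \tag{6}$$

where $h$ is polyhomogeneous and its limit $h_0$ is an arbitrary Riemannian metric. We choose coordinates with $h_0(0)=\mathbb 1$.

**(A2)** Equation (2) holds, and $T_{ab}$ obeys the null energy condition.

These hold for FLRW universes of any curvature that relax to the vacuum with a mixture of ordinary fluids of constant $w>-1$. In vacuum Einstein gravity, (A1) holds for all sufficiently small smooth perturbations of de Sitter initial data [18].

### 2.2 The apparent and event horizons

Put $z=e^{-t}$. With $z$ as parameter, null geodesics are the orbits of the Hamiltonian $(h^{ij}\xi_i\xi_j)^{1/2}$. Extend $h$ by $h=h_0$ for $z\le0$, and let $\Phi_z$ be the flow from $0$ to $z$.

The past light cone of the point $(z,x)=(u,0)$ meets the slice $z$ in a sphere $X(z,u,\omega)$, $\omega\in S^{n-1}$. Here $X$ is the position part of $\Phi_z\Phi_u^{-1}(0,\omega)$. The cones with $u>0$ are the observer's past light cones, $u=0$ is the event horizon, and $u<0$ gives null hypersurfaces just outside it.

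Let $\mathcal S(t,u)$ be the entropy of this sphere. The event horizon entropy is $S_E(t)=\mathcal S(t,0)$. We define the *apparent horizon* at time $t$ as the sphere whose entropy is stationary along its light cone:

$$\partial_t\mathcal S(t,u)\big|_u=0. \tag{7}$$

Its entropy is $S_A(t)$. This is an integrated form of the entropic marginality conditions in [19]. In an FLRW universe it says that the areal radius is stationary along the cone, so it gives exactly $\tilde r_A$.

**Lemma 1.** *The metric $\gamma(t)$ of the event horizon cuts is polyhomogeneous and tends to the unit round metric. Suppose that $S_*-S_E$ has leading term $c\,t^ae^{-\mu t}$, $c\ne0$. Then at late times (7) has a unique solution with $y=u/z$ near zero, $y$ has the sign of $c$, and for every $j\ge0$*

$$\frac{d^j}{dt^j}(S_*-S_A)\simeq(1+\mu)(-\mu)^j\,c\,t^ae^{-\mu t}. \tag{8}$$

Here $\simeq$ means that the ratio tends to one. The relation behind (8) is $S_A\approx S_E-\dot S_E$, which Hollands, Wald and Zhang found for perturbed black holes [20].

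*Proof.* The Picard iterates for $\Phi_z$ are polyhomogeneous. The $j$-th iterate differs from $\Phi_z$ by $O(z^{j+1})$, as do its derivatives by $z\partial_z$ and by the initial data. Hence $\Phi_z$ is polyhomogeneous.

Fix $\eta\in(0,1)$ below every rate occurring in $h$. Write $O_*$ for a bound on $0<|u|\le z/2$ that persists under any number of derivatives $z\partial_z$, $u\partial_u$ and $\partial_\omega$. If $V_0$ is the Hamiltonian vector field at $z=0$, then

$$\Phi_z=\mathrm{id}+zV_0+O_*(z^{1+\eta}),\qquad \partial_u\Phi_u^{-1}=-V_0+O_*(|u|^\eta).$$

The position part of $V_0(0,\omega)$ is $\omega$. Therefore

$$X=(z-u)\omega+O_*(z^{1+\eta}),\qquad \partial_uX=-\omega+O_*(z^\eta).$$

The induced metric $z^{-2}h(dX,dX)$ is thus $(1-y)^2$ times the unit round metric, up to $O_*(z^\eta)$. The same holds after applying $z\partial_u$ to both. This proves the first assertion and gives $z\partial_u\mathcal S=-S_\circ'(1-y)+O_*(z^\eta)$. Integrating in $u$,

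$$\mathcal S=S_E-yM,\qquad M=S_\circ'(1)+O_*(z^\eta+|y|).$$

Since $\partial_ty|_u=y$, condition (7) becomes

$$\dot S_E=yM_1,\qquad M_1=M+\partial_tM|_u=S_\circ'(1)+O_*(z^\eta+|y|).$$

For small $z$ and $y$, the function $yM_1$ increases in $y$ with slope close to $S_\circ'(1)$. So there is a unique small solution. It has the sign of $\dot S_E$ and tends to zero.

Now differentiate $\ln|y|+\ln M_1=\ln|\dot S_E|$. All derivatives of the right side are bounded. All derivatives of $M$ and $M_1$ in the variables $(t,\ln|y|)$ tend to zero. By induction, all time derivatives of $\ln|y(t)|$ are bounded. Hence $M/M_1\to1$ along the solution, and its time derivatives tend to zero. Equation (8) follows from $S_A=S_E-(M/M_1)\dot S_E$. ∎

### 2.3 The entropy balance

Let $\nu$ be the outward unit normal of an event horizon cut within its time slice. The generator is $k=\partial_t-\nu$, and the other null normal is $\bar k=(\partial_t+\nu)/2$. Their second fundamental forms are $B=\frac12\dot\gamma$ and $\bar B$. Let $\theta$ be the trace of $B$ and $\sigma$ its trace-free part, the shear.

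The extrinsic curvature $K$ of the time slices tends to $\mathbb 1$ in an orthonormal frame, and $B\to0$. Hence

$$\kappa=K_{\nu\nu}\to1,\qquad \varpi_A=-K_{A\nu}\to0,\qquad \bar B_{AB}=K_{AB}-\tfrac12B_{AB}\to\delta_{AB},$$

where $\nabla_kk=\kappa k$. The Gauss, Codazzi and Riccati equations read

$$\begin{aligned}
R^\parallel_{ABCD}&\equiv R_{ABCD}=\mathcal R_{ABCD}+(B\wedge\bar B)_{ABCD},\\
Y_{ABC}&\equiv R_{AkBC}=D_BB_{CA}-D_CB_{BA}+\varpi_CB_{BA}-\varpi_BB_{CA},\\
Z_{AB}&\equiv R_{AkBk}=\kappa B_{AB}-\dot B_{AB}-(B^2)_{AB}.
\end{aligned} \tag{9}$$

Here $(B\wedge\bar B)_{ABCD}=B_{AC}\bar B_{BD}+\bar B_{AC}B_{BD}-B_{AD}\bar B_{BC}-\bar B_{AD}B_{BC}$, and $\dot B$ is the derivative of the mixed components.

Consider $\mathcal E_{kk}=-\mathcal E^{\bar k}{}_k$ in the frame $(k,\bar k,e_A)$. The Kronecker symbol in (2) forces one $a_j$ to be $k$ and one $b_j$ to be $\bar k$, and all the others to be tangential. These two indices lie either on the same curvature factor or on different factors. The two cases give the exact equation

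$$8\pi G\,T_{kk}=\mathcal P[R^\parallel]\cdot Z+\mathcal Q, \tag{10}$$

$$\mathcal Q=\sum_{i=2}^m\frac{i(i-1)c_i}{2^{i-1}}\,\delta^{A_1\cdots A_{2i-1}}_{B_1\cdots B_{2i-1}}\,Y_{A_1}{}^{B_1B_2}\,Y^{B_3}{}_{A_2A_3}\,R^{\parallel\,B_4B_5}{}_{A_4A_5}\cdots .$$

At $R^\parallel=I$, contraction reduces the last expression to

$$\mathcal Q=\tfrac12\beta\,\delta^{A_1A_2A_3}_{B_1B_2B_3}Y_{A_1}{}^{B_1B_2}Y^{B_3}{}_{A_2A_3}=\beta\left(Y_{ABC}Y^{ABC}-2\,Y^A{}_{AC}Y_B{}^{BC}\right). \tag{11}$$

We call the horizon *dynamical* if $B$ has a leading term. By (10), this holds whenever $T_{kk}$ has one, for example in the presence of dust or radiation. Otherwise the horizon is stationary to all orders, and $S_E-S_*$ decays faster than every exponential.

For a dynamical horizon, let $\varepsilon$ be the scale of $B$ and $q$ its rate. Let

$$\lambda=t^ae^{-\mu t}$$

be the larger of $\varepsilon^2$ and the scale of $T_{kk}$, with $\lambda=\varepsilon^2$ if $T_{kk}$ has no leading term.

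**Lemma 2.** *On a dynamical horizon, $\theta=O(\lambda)$ and*

$$4G(\dot S_E-\ddot S_E)=\oint\left[8\pi G\,T_{kk}+F_1|\sigma|^2-\frac{F_2}{n-2}\,\partial_t|\sigma|^2\right]dA+o(\lambda). \tag{12}$$

*Proof.* Integrating $\dot\gamma=2B$ from infinity shows that $\gamma$ is round up to $O(\varepsilon)$, with all derivatives. Thus $\mathcal R-I$, $R^\parallel-I$, $Y$ and $Z$ are all $O(\varepsilon)$. Equations (5), (9) and (10) give, pointwise,

$$F_1(\kappa\theta-\dot\theta)=8\pi G\,T_{kk}+O(\varepsilon^2).$$

If $\theta$ has a leading term, of rate $q'$, the left side has $F_1(1+q')$ times that leading term. So $\theta$ and its derivatives are $O(\lambda)$. Writing $\mathcal P=\mathcal P[\mathcal R]$, we also get $\mathcal P\cdot B=O(\lambda)$.

By (4), $4G\dot S_E=\oint\mathcal P\cdot B\,dA$. Differentiate, and eliminate first $\dot B$ by (9) and then $\mathcal P\cdot Z$ by (10). The result is

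$$\begin{aligned}4G(\dot S_E-\ddot S_E)=\oint\Big[&8\pi G\,T_{kk}+\mathcal P\cdot B^2-\mathcal Q-\dot{\mathcal P}\cdot B\\&-(\mathcal P[R^\parallel]-\mathcal P)\cdot Z+(1-\kappa-\theta)\,\mathcal P\cdot B\Big]dA.\end{aligned} \tag{13}$$

The last term is $o(\lambda)$. The four preceding terms are quadratic in $B$ and its derivatives. In them we may replace $B$ by $\sigma$, and all coefficients by their limits, with an error $o(\varepsilon^2)+O(\varepsilon\lambda)=o(\lambda)$. The equalities below hold to this accuracy.

First, $\mathcal P\cdot B^2=F_1|\sigma|^2$. Next, commuting derivatives on the unit $S^{n-1}$ gives

$$\oint D_B\sigma_{CA}D^C\sigma^{BA}=\oint\left(|\mathrm{div}\,\sigma|^2-(n-1)|\sigma|^2\right). \tag{14}$$

With (9) and (11), this yields

$$\oint\mathcal Q=2\beta\oint\left(|D\sigma|^2-2|\mathrm{div}\,\sigma|^2+(n-1)|\sigma|^2\right). \tag{15}$$

Under $\dot\gamma=2\sigma$, the mixed Ricci tensor of the sphere changes at the rate

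$$D^CD_A\sigma_{CB}+D^CD_B\sigma_{CA}-D^2\sigma_{AB}-2(n-2)\sigma_{AB}.$$

Equations (5) and (14) therefore give

$$\oint\dot{\mathcal P}\cdot B=-2\beta\oint\left(|D\sigma|^2-2|\mathrm{div}\,\sigma|^2+2|\sigma|^2\right). \tag{16}$$

Finally, $\mathrm{Ric}(\sigma\wedge\mathbb 1)=(n-3)\sigma$ and $Z=\sigma-\dot\sigma$ to leading order, so

$$(\mathcal P[R^\parallel]-\mathcal P)\cdot Z=-2\beta(n-3)\left(|\sigma|^2-\sigma\cdot\dot\sigma\right). \tag{17}$$

The gradient terms cancel between (15) and (16). Their remainder, $2\beta(n-3)|\sigma|^2$, cancels the first term of (17). What is left in (13), besides matter, is $F_1|\sigma|^2-2\beta(n-3)\sigma\cdot\dot\sigma$. This is (12). ∎

### 2.4 Einstein, Gauss–Bonnet and Lovelock gravity

Since $\partial_t|\sigma|^2=-2q|\sigma|^2+o(\varepsilon^2)$, the balance is governed by

$$\chi_q=F_1+\frac{2q}{n-2}F_2,\qquad C=\lim_{t\to\infty}\frac1\lambda\oint\left(8\pi G\,T_{kk}+\chi_q|\sigma|^2\right)dA. \tag{18}$$

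The limit exists by the definition of $\lambda$.

**Theorem 1.** *Assume $F_1>0$, (A1) and (A2), and let the horizon be dynamical. If $C\ne0$, then*

$$S_*-S_E\simeq\frac{C\,\lambda}{4G\mu(1+\mu)},\qquad S_*-S_A\simeq\frac{C\,\lambda}{4G\mu}, \tag{19}$$

*and both relations may be differentiated any number of times. Both entropies are maximized if $C>0$, and every inequality in (1) is reversed if $C<0$.*

*Moreover, $C>0$ whenever $\chi_q>0$. In particular, if $F_2\ge0$, both entropies are maximized for every dynamical horizon.*

*Proof.* Lemma 2 gives $4G(\dot S_E-\ddot S_E)\simeq C\lambda$. The deficit $S_*-S_E$ is polyhomogeneous and tends to zero. It must have a leading term, since otherwise $\dot S_E-\ddot S_E$ would decay faster than every exponential.

A leading term $c\,t^{a'}e^{-\mu't}$ in the deficit produces the leading term $c\,\mu'(1+\mu')t^{a'}e^{-\mu't}$ in $\dot S_E-\ddot S_E$. Comparison gives the first relation in (19), and Lemma 1 gives the second. Differentiation gives the signs.

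Now let $\chi_q>0$, so that both contributions to $C$ are non-negative. If $\lambda$ is the scale of $T_{kk}$, its leading coefficient is smooth, non-negative and not identically zero. Hence $C>0$. Otherwise $\lambda=\varepsilon^2$ and $\theta=o(\varepsilon)$. The leading term of $B$ is then pure shear, and again $C>0$. ∎

**Einstein gravity.** Here $\chi_q=1$, so maximization holds in every dimension.

Let $\rho_\Lambda=n(n-1)F(1)/16\pi G$. For dust with $n=3$, take $h=h_0+O(e^{-2t})$ and $T_{kk}\simeq\rho_0e^{-3t}$ with $\rho_0>0$. Then $Z$ and $B$ are $O(e^{-2t})$, so the shear is negligible in (18). We obtain

$$S_*-S_A\simeq S_*\,\frac{\rho_0e^{-3t}}{\rho_\Lambda}.$$

The FLRW relaxation law thus survives, with the density near the observer in place of the uniform density.

**Gauss–Bonnet gravity.** Here $F=X+\tilde\alpha X^2$, so $F_1=1+2\tilde\alpha H_*^2$ and $F_2=2\tilde\alpha H_*^2$. Maximization holds for every $\tilde\alpha\ge0$, however large.

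**Lovelock gravity.** Maximization holds if all $\hat c_i\ge0$, and more generally whenever $F$ is increasing with non-negative second derivative at the vacuum. In an FLRW universe $\sigma=0$, so $F_2$ drops out and the conclusion of [8] is recovered.

For $n\ge4$ the spatial curvature can have a Weyl part, and this changes the relaxation law.

**Corollary.** *Let $n\ge4$ and $h=h_0+e^{-2t}h_2+o(e^{-2t})$. Suppose that $T_{ab}+\rho_\Lambda g_{ab}=o(e^{-4t})$ in an orthonormal frame adapted to (6). Let $W\neq0$ be the Weyl tensor of $h_0$ at $x=0$. If $\chi_2\ne0$, then*

$$S_*-S_A\simeq\frac{A_*}{4G}\left(F_1+\frac{4F_2}{n-2}\right)\frac{W_{ijkl}W^{ijkl}}{24\,n(n+2)}\,e^{-4t}. \tag{20}$$

*Proof.* Put $U=R-I$ and $\hat K=\frac12h^{-1}\dot h$. In an orthonormal frame the components of $U$ are

$$U^{0i}{}_{0j}=(\dot{\hat K}+2\hat K+\hat K^2)^i{}_j,\qquad U_{0ijk}=O(z\nabla\hat K),\qquad U_{ijkl}=\left(z^2R(h)+\mathbb 1\wedge\hat K+\tfrac12\hat K\wedge\hat K\right)_{ijkl}.$$

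Expanding (2) about $I$ gives

$$\mathcal E+8\pi G\rho_\Lambda\,g=F_1\left(\mathrm{Ric}\,U-\tfrac12(\mathrm{scal}\,U)g\right)+O(U^2). \tag{21}$$

At order $z^2$, only the spatial components of $U$ survive, and they equal $R(h_0)-h_0\wedge h_2$. By (21) this tensor is Ricci-free, so it is the Weyl tensor of $h_0$. Hence $Z_{AB}=z^2W_{A\omega B\omega}+o(z^2)$.

The fourth moments of the sphere, together with $W_{aibj}W^{ajbi}=\frac12|W|^2$, give

$$\oint|W_{A\omega B\omega}|^2=\frac{3A_*|W|^2}{2n(n+2)}\ne0.$$

By (9), $Z=(1+q)B+o(\varepsilon)$. Thus $q=2$ and $B_{AB}=\frac13z^2W_{A\omega B\omega}+o(z^2)$. It follows that $\mu=4$ and $C=\chi_2A_*|W|^2/[6n(n+2)]$. Now apply (19). ∎

The term (20) outlasts radiation for $n\ge4$ and dust for $n\ge5$. In Gauss–Bonnet gravity it has the wrong sign for maximization when $\tilde\alpha H_*^2<-(n-2)/[2(n+2)]$.

### 2.5 Necessity of the sign condition

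If $F_2<0$, then $\chi_q<0$ for large $q$. We now realize arbitrarily large $q$ with exact solutions.

**Theorem 2.** *Let $F_1>0$ and $F_2<0$. There is a real-analytic solution on $(t_0,\infty)\times\mathbb T^n$ with $T_{ab}=-\rho_\Lambda g_{ab}$ that satisfies (A1) and has a dynamical horizon with $C<0$. At late times, $S_A$ and $S_E$ exceed $S_*$, decrease, and are convex.*

The construction follows the Fuchsian approach to Fefferman–Graham expansions [21]. Formal expansions for Lovelock metrics are due to Albin [22]. We include the convergence argument that we need.

*Proof.* Necessarily $n\ge4$. Choose an integer $\ell\ge1$ such that $q=n+\ell$ has $\chi_q<0$. On the flat torus put

$$\tau=\mathrm{Re}\,(\sin x^3+i\sin x^4)^\ell\;(dx^1\otimes dx^2+dx^2\otimes dx^1).$$

This tensor is trace-free and divergence-free. We seek $h=\mathbb 1+v$ with $v=z^n\tau+\tilde v$, where $\tilde v$ is divisible by $z^{n+1}$.

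*Reduced equations.* Write the left side of (21) as $F_1(E-\frac12(\mathrm{tr}E)g)$. It is divergence-free for every metric, and the vacuum equation is $E=0$. With $\vartheta=z\partial_z$, the components in the frame $(\partial_t,z\partial_i)$ are

$$\begin{aligned}
E_{00}&=-\tfrac12\vartheta(\vartheta-2)\,\mathrm{tr}\,v+\cdots,\\
E_{ij}&=\tfrac12\vartheta(\vartheta-n)v_{ij}-\tfrac12\delta_{ij}\,\vartheta\,\mathrm{tr}\,v+z^2\mathrm{Ric}^{(1)}_{ij}(v)+\cdots,\\
E_{0i}&=\tfrac12z\,\vartheta\,(\partial_i\mathrm{tr}\,v-\partial_jv_{ij})+\cdots .
\end{aligned} \tag{22}$$

Here $\mathrm{Ric}^{(1)}$ is the linearized spatial Ricci tensor. The dots are analytic functions, vanishing to second order, of

$$v,\quad\vartheta v,\quad\vartheta^2v,\quad z\partial v,\quad z\partial\vartheta v,\quad z^2\partial^2v. \tag{23}$$

We first impose $E_{00}=0$ and the part of $E_{ij}=0$ that is trace-free with respect to $\delta_{ij}$. These equations have the form $Lv=\mathcal N(v)$. The operator $L$ is $\vartheta(\vartheta-2)$ on the trace and $\vartheta(\vartheta-n)$ on the trace-free part. The only linear terms in $\mathcal N$ are of the form $z^2\partial^2v$. Since $L(z^n\tau)=0$, we must solve

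$$\tilde v=L^{-1}\mathcal N(z^n\tau+\tilde v). \tag{24}$$

This determines the coefficients of the powers of $z$ recursively and uniquely.

*Convergence.* Around any point of the torus, give a series $f=\sum f_{j\alpha}z^jx^\alpha$ the majorant norm

$$\|f\|=\sum|f_{j\alpha}|\,\zeta^jr^{j+|\alpha|}\frac{j!\,\alpha!}{(j+|\alpha|)!}.$$

Series of finite norm converge near the origin. Vandermonde's identity gives $\|fg\|\le\|f\|\|g\|$, and comparison of coefficients gives $\|z\partial_if\|\le\zeta\|(\vartheta+1)f\|$.

For $\zeta\le1$, every quantity in (23) is therefore bounded by a constant times $\|\vartheta^2v\|$. The last one obeys $\|z^2\partial_i\partial_jv\|\le6\zeta^2\|\vartheta^2v\|$. Also, $\vartheta^2L^{-1}$ is bounded on series divisible by $z^{n+1}$, uniformly in $\zeta$ and $r$.

Hence $L^{-1}\mathcal N$ fixes zero and has Lipschitz constant $O(\zeta^2+b)$ on the ball $\|\vartheta^2v\|\le2b$. Choose $\zeta$ and $b$ so that this constant is at most $1/2$. Then choose $r$ so small that $\|\vartheta^2(z^n\tau)\|\le b$. The right side of (24) is a contraction of the ball $\|\vartheta^2\tilde v\|\le b$, which gives an analytic solution. By uniqueness of the series and compactness, the local solutions join into one on the torus for small $z$.

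*The remaining equations.* We now have $E_{ij}=\phi\,\delta_{ij}$ and $E_{0i}=\psi_i$. By (22) and the conditions on $\tau$, $\phi=O(z^n)$ and $\psi=O(z^{n+2})$. The divergence identity takes the form

$$(\vartheta-2)\phi=z\,\mathcal D_0(\phi,\psi),\qquad(\vartheta-n-1)\psi_i=z\,\mathcal D_i(\phi,\psi),$$

where the $\mathcal D$ are linear operators in $\vartheta$ and $\partial_i$ with analytic coefficients. If $z^j$ were the lowest power in $(\phi,\psi)$, its coefficients would satisfy $(j-2)\phi_j=0$ and $(j-n-1)\psi_j=0$. Since $j\ge n>2$ and $\psi_{n+1}=0$, both would vanish. So $E=0$.

*The rate of the shear.* In total degree in $(z,x)$, the lowest term of $z^n\tau$ is

$$v_{12}=v_{21}=z^n\,\mathrm{Re}(x^3+ix^4)^\ell,$$

of degree $q$. It is transverse, trace-free and harmonic in $x$, so $\mathrm{Ric}^{(1)}$ annihilates it. The iteration (24) therefore produces only terms of degree greater than $q$.

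Hamilton's equations then give $X(z,0,\omega)=z\omega+O(z^{q+1})$, so $\gamma$ is round up to $O(z^q)$. Take $\omega^3=1$ and $\omega^j=0$ for $j\ge4$, and work to first order in $\omega^1$ and $\omega^2$. Then

$$X^1=z\omega^1-\frac{z^{q+1}}{q+1}\,\omega^2+O(z^{q+2}),$$

and likewise with $1\leftrightarrow2$. In the direction of the $x^3$ axis we find

$$\gamma_{12}=\frac{q-1}{q+1}\,z^q+O(z^{q+1}).$$

Thus $B$ has rate exactly $q$, and its leading term contains shear. Since $T_{kk}=0$ and $\chi_q<0$, we have $C<0$. Theorem 1 completes the proof. ∎

When $|F_2|\ll F_1$, these examples need $q>(n-2)F_1/2|F_2|$. They vary on time scales shorter than the length set by the coupling, so they do not conflict with the effective field theory result of [16].

## 3 The law of emergence and entropy maximization without symmetry

### 3.1 The law of emergence

For an FLRW universe, let $A$ be the area of the apparent horizon and $V=A\tilde r_A/n$. The degrees of freedom in [5,8] are

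$$N_{surf}=\frac{n-1}{2(n-2)}\frac{A\,\tilde r_A^2}{G}F(\tilde r_A^{-2}),\qquad N_{bulk}=-4\pi V\tilde r_A\,\frac{(n-2)\rho+np}{n-2}.$$

Krishna and Mathew wrote the law of emergence as [8]

$$\dot S_A=\frac{(n-2)H}{2}\,(N_{surf}-N_{bulk}). \tag{25}$$

By the Friedmann equation,

$$N_{surf}-N_{bulk}=\frac{4\pi}{n-2}\,\tilde r_A^2A\,(\rho+p). \tag{26}$$

The holographic discrepancy is therefore the null energy flux through the horizon. Without symmetry we have taken (2) as the dynamics, whose equipartition interpretation is developed in [23]. It remains to see what becomes of (25).

### 3.2 The holographic discrepancy and the approach to equilibrium

Restoring $H_*$, define on the event horizon

$$\Delta N_{mat}=\frac{4\pi}{(n-2)H_*^2}\oint T_{kk}\,dA,\qquad \Delta N_{grav}=\frac{\chi_q}{2(n-2)GH_*^2}\oint|\sigma|^2\,dA.$$

In an FLRW universe, $\Delta N_{grav}=0$ and $\Delta N_{mat}$ agrees asymptotically with (26). In general, when $C\ne0$, differentiating (19) gives

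$$\dot S_A\simeq\frac{(n-2)H_*}{2}\left(\Delta N_{mat}+\Delta N_{grav}\right). \tag{27}$$

So the law of emergence keeps its form at late times, provided that gravitational waves are counted in the discrepancy. They cannot be omitted: in vacuum $\Delta N_{mat}=0$, while the entropy still changes.

The total discrepancy is polyhomogeneous, with leading term a positive multiple of $C\lambda$. For $C\ne0$, it is therefore eventually positive and decreasing exactly when the entropy is maximized. This is the relation between equipartition and equilibrium proposed in [8]. By Theorems 1 and 2, the discrepancy has this behaviour on all dynamical horizons if and only if $F_2\ge0$.

The necessity of this sign concerns the entropy (3), on which the law of emergence is built. One can instead add a term that vanishes in every FLRW universe:

$$\hat S=S_A+\frac{F_2}{4G(n-2)H_*^2}\oint|\sigma|^2\,dA.$$

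Suppose that $C\neq0$. Either the shear is negligible in (18), or $\mu=2q$. In both cases (19) gives, with $H_*=1$,

$$S_*-\hat S\simeq\frac1{4G\mu}\oint\left(8\pi G\,T_{kk}+F_1|\sigma|^2\right)dA.$$

Thus $\hat S$ is maximized for either sign of $F_2$. For negative $F_2$, restoring maximization requires a correction of this kind, which depends on more than the intrinsic geometry of the horizon cut.

## 4 Conclusion

We asked whether horizon entropy maximization survives the loss of homogeneity and isotropy, and whether it remains tied to the law of emergence.

The first question has a sharp answer. For a Lovelock theory with $F'(H_*^2)>0$, the entropy of every dynamical horizon obeying (A1) and (A2) is maximized if and only if $F''(H_*^2)\ge0$. The limiting spatial geometry is arbitrary, the couplings are finite, and the conclusion covers derivatives of all orders. Einstein gravity always satisfies the condition, and Gauss–Bonnet gravity does so exactly for non-negative coupling.

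For the second question, equation (27) gives the late-time law of emergence without symmetry. The same condition is necessary and sufficient for its gravitational term to be non-negative at every decay rate.

These are late-time results. Like [8], they assume a de Sitter future, and (A1) also excludes matter that makes the metric oscillate indefinitely. The apparent horizon is defined by the integrated condition (7), and we do not claim that it is marginal at each point. We assert no sign for horizons that are stationary to all orders.
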